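# A short proof of the Iwasawa and Bruhat decompositions of Kac–Moody groups over dense subrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardy-Panse, Hébert and Rousseau proved Iwasawa and Bruhat decompositions for a split Kac–Moody group over a dense subring of a discretely valued field. Their proof rests on uniform estimates for infinite products of commutators, indexed by real and imaginary roots. We replace these estimates by one reflection in a wall and one identity in $\mathrm{SL}_2$. The proof works for every nontrivial real valuation. In an independent last section we also shorten the proof of their theorem on intersections of twin apartments.

## 1. Introduction

Let $\mathcal K$ be a field with a nontrivial valuation $\omega:\mathcal K\to\mathbb R\cup\{\infty\}$. Let $G$ be a split minimal Kac–Moody group over $\mathcal K$ [T]. As in [BHR], the simple roots are linearly independent, and so are the simple coroots. We use the following notation.

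- $T=Y\otimes\mathcal K^\times$ is the standard torus and $N$ is its normalizer.
- $\Phi=\Phi^+\sqcup\Phi^-$ is the set of real roots, and $U_\beta=x_\beta(\mathcal K)$ is the root group of $\beta\in\Phi$. For a sign $\epsilon$, put $U^\epsilon=\langle U_\beta:\beta\in\Phi^\epsilon\rangle$.
- $\mathcal I$ is the masure of $G$ [GR, R16], and $\mathbb A=Y\otimes\mathbb R\subset\mathcal I$ is its standard apartment. "Fix" always means "fix pointwise".
- The Iwahori subgroup $I$ is the fixator of the fundamental local chamber $C_0^+$, the germ at $0$ of the open dominant cone.
- $W$ is the group of affine maps of $\mathbb A$ induced by $N$, and $W^+$ is the set of $w\in W$ such that $w(0)$ lies in the Tits cone. As in [BHR, §1.1], $G^+=IW^+I$.

Let $\mathcal R\subset\mathcal K$ be a dense subring with $\omega(\mathcal R^\times)=\omega(\mathcal K^\times)$. Examples are $\Bbbk[\varpi,\varpi^{-1}]\subset\Bbbk(\varpi)$ and $\mathbb Z[1/p]\subset\mathbb Q_p$. Put $T_{\mathcal R}=Y\otimes\mathcal R^\times$ and
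$$G_{\mathcal R}=\langle T_{\mathcal R},\,x_\beta(\mathcal R):\beta\in\Phi\rangle,\qquad U^{\epsilon\epsilon}_{\mathcal R}=\langle x_\beta(\mathcal R):\beta\in\Phi^\epsilon\rangle,\qquad I_{\mathcal R}=I\cap G_{\mathcal R}.$$
Let $N_{\mathcal R}\subset N\cap G_{\mathcal R}$ be generated by $T_{\mathcal R}$ and the standard lifts of the simple reflections.

**Theorem 1.**

1. $G_{\mathcal R}=U^{\epsilon\epsilon}_{\mathcal R}\,N_{\mathcal R}\,I_{\mathcal R}$ for both signs $\epsilon$.
2. $G_{\mathcal R}\cap InI=I_{\mathcal R}\,n\,I_{\mathcal R}$ for every $n\in N_{\mathcal R}$. In particular, $G_{\mathcal R}\cap G^+=I_{\mathcal R}W^+I_{\mathcal R}$, where elements of $W^+$ are lifted to $N_{\mathcal R}$.

Part 1 implies the same statement with $N\cap G_{\mathcal R}$ in place of $N_{\mathcal R}$.

### Previous work

The Iwasawa decomposition over the field $\mathcal K$ is due to Gaussent and Rousseau [GR] and, in general, to Rousseau [R16]. For discrete $\omega$, the two decompositions of $G_{\mathcal R}$ form the main theorem of Bardy-Panse, Hébert and Rousseau [BHR, §1.2]. Theirs is the only proof I know.

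The difficulty is to show that $x_\beta(c)$ fixes a given point of $\mathcal I$ when $c$ is close to $0$. For reductive groups this is [BT, 7.4.33]. In a Kac–Moody group, the commutator of two root elements can involve infinitely many roots. The proof in [BHR, §§3.1–3.3] has five steps:

1. a commutator formula in Mathieu's completion of $U^+$, including imaginary roots;
2. a proof, according to the type of the Cartan matrix, that no real root lies in the closed imaginary cone;
3. a uniform height estimate, deduced from step 2 and Kac's description of limit rays of roots;
4. valuation estimates for the factors of an infinite double product;
5. a passage from points to bounded sets and then to the decompositions, using Hébert's theorem on intersections of apartments [H22].

Hébert [H25, Theorem 1.1] later showed that a filtration built from fixators in $U^+$ and $U^-$, together with congruence subgroups of $T$, defines a group topology on $G$. Proposition 5 below is a variant of that statement, which we do not use.

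### What is new

We keep from [BHR] the plan of approximating elements of $G$ by elements of $G_{\mathcal R}$. All five steps above are removed.

The new idea is the following. Let $V$ be the unipotent radical of the minimal parabolic subgroup attached to a simple root $\alpha$, and let $b$ be a point on the wall of $x_\alpha(c)$. The fixator of $b$ in $V$ is normalized by $x_\alpha(c)$ and by the reflection in this wall. It fixes a sector based at $b$, so it also fixes the mirror image of that sector. For suitable $b$, these two sectors cover any given bounded set. This controls conjugation on all of $V$ at once, without computing a commutator.

Sections 3 and 4 prove Theorem 1 from four basic facts listed in Section 2. We include the short proof of the Iwasawa decomposition over $\mathcal K$. Completions and imaginary roots occur only in the construction of the masure, which is already needed to define $I$.

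Section 5 gives a short proof of the twin apartment theorem of [BHR, §4.2]. We do not treat the results of [BHR] on Hecke paths or on affine $\mathrm{SL}_2$. No result of [BHR] is assumed anywhere.

## 2. Standard facts

Let $e_{12}(c)$ and $e_{21}(c)$ be the elementary matrices of $\mathrm{SL}_2(\mathcal K)$. Let $C\subset\mathbb A$ be the closed cone on which all simple roots are nonnegative. Let $E=\langle U_\beta:\beta\in\Phi\rangle$.

**(F1) Generation** ([T]; [R16, 1.6]). The torus normalizes each root group, and $G=ET$. The group $E$ is generated by the groups $L_\alpha=\langle U_\alpha,U_{-\alpha}\rangle$ with $\alpha$ simple. With a suitable sign convention, each $\beta\in\Phi$ gives a homomorphism $\varphi_\beta:\mathrm{SL}_2(\mathcal K)\to G$ with $e_{12}(c)\mapsto x_\beta(c)$ and $e_{21}(c)\mapsto x_{-\beta}(c)$. It sends diagonal matrices into $T$ and antidiagonal matrices into $N$.

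**(F2) Levi decomposition in rank one** ([Ré, 6.2]). For $\alpha$ simple, $U^\epsilon=V_\alpha^\epsilon\,U_{\epsilon\alpha}$, where $V^\epsilon_\alpha$ is a subgroup of $U^\epsilon$ normalized by $L_\alpha$.

**(F3) Action on $\mathbb A$** ([R16, 4.2 and 5.7]). An element $t\in T$ acts as the translation by the vector $\nu(t)$, where $\chi(\nu(t))=-\omega(\chi(t))$ for every character $\chi$. For $c\ne0$, the fixed set of $x=x_\beta(c)$ in $\mathbb A$ is the half-space $\{\beta+\omega(c)\ge0\}$. We call its boundary the *wall of $x$*. We have
$$x=y\,m\,y,\qquad y=x_{-\beta}(c^{-1}),\qquad m=\varphi_\beta\begin{pmatrix}0&c\\-c^{-1}&0\end{pmatrix},\tag{1}$$
and $m$ acts on $\mathbb A$ as the reflection in that wall. Note that $y$ fixes the opposite half-space, and that conjugation by $m$ exchanges $U_\beta$ and $U_{-\beta}$.

**(F4) Sectors.** If $u\in U^\epsilon$ and both $a$ and $ua$ lie in $\mathbb A$, then $u$ fixes $a+\epsilon C$. In particular, $ua=a$.

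Fact (F4) is immediate from the construction of $\mathcal I$ ([R16, 4.5, 4.14 and §5]; see also [H26]). There one has $\{g:ga\in\mathbb A\}=N\,U_a^{-\epsilon}U_a^{\epsilon}$, for subgroups $U_a^\pm\subset U^\pm$ fixing $a$. By their definition, $U^\epsilon_a\subset U^\epsilon_{a'}$ for $a'\in a+\epsilon C$. Since $U^\epsilon\cap NU^{-\epsilon}=\{1\}$, the element $u$ lies in $U^\epsilon_a$.

## 3. Conjugating fixators

Call $\Omega\subset\mathbb A$ *small* if each root is bounded on $\Omega$. Bounded sets are small, and so are finite unions and $N$-translates of small sets. Let $U^\epsilon(\Omega)$ be the fixator of $\Omega$ in $U^\epsilon$, and put
$$\Gamma(\Omega)=\langle U^+(\Omega),\,U^-(\Omega)\rangle .$$
This group fixes $\Omega$. By (F3), for small $\Omega$ and any $\beta\in\Phi$,
$$x_\beta(c)\in\Gamma(\Omega)\quad\text{for all } c \text{ close enough to } 0.\tag{2}$$

**Lemma 2.** Let $\alpha$ be simple, $v\in V_\alpha^\epsilon$ and $x\in U_{\epsilon\alpha}$. If $vx$ fixes $a\in\mathbb A$, then so do $v$ and $x$.

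*Proof.* Suppose that $x$ does not fix $a$, and write $x=ymy$ as in (1). Then $y$ fixes $a$, and $a$ is not on the wall of $x$. From $a=vxa=vyma$ we get
$$m^{-1}a=(m^{-1}vm)(m^{-1}ym)\,a .$$
Both factors in parentheses lie in $U^\epsilon$. So (F4) gives $m^{-1}a=a$, and $a$ is on the wall, a contradiction. Hence $x$ fixes $a$, and so does $v$. ∎

**Lemma 3.** If $\Omega$ is small and $\alpha$ is simple, then $\varphi_\alpha^{-1}(\Gamma(\Omega))$ is open in $\mathrm{SL}_2(\mathcal K)$.

*Proof.* By (2), this subgroup contains $e_{12}(J)$ and $e_{21}(J)$ for some open neighbourhood $J$ of $0$ in $\mathcal K$. For $r\neq 0$, we have in $\mathrm{SL}_2(\mathcal K)$
$$\begin{pmatrix}p&q\\ r&s\end{pmatrix}=e_{12}\Big(\frac{p-1}{r}\Big)\,e_{21}(r)\,e_{12}\Big(\frac{s-1}{r}\Big).$$
So the subgroup contains the nonempty open set on which $r\ne0$ and the three arguments lie in $J$. A subgroup with nonempty interior is open. ∎

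The next lemma is the heart of the proof.

**Lemma 4.** Let $\Omega$ be small, $\alpha$ simple, and $g=x_{\pm\alpha}(c)$ with $c\neq0$. Let $V=V_\alpha^\epsilon$. There is a point $b\in\mathbb A$ whose fixator $V_b$ in $V$ is normalized by $g$ and fixes $\Omega$.

*Proof.* Let $M$ be the wall of $g$. Let $m\in L_\alpha$ be the element given by (1), which acts as the reflection in $M$. The wall $M$ is a level set of $\alpha$, and the simple roots are linearly independent. So we can choose $b\in M$ with
$$\epsilon\alpha'(p-b)\ge0\qquad\text{for all } p\in\Omega\cup m\Omega\text{ and all simple roots }\alpha'\ne\alpha .$$
Both $g$ and $m$ fix $b$ and normalize $V$. Hence both normalize $V_b$.

Let $p\in\Omega$. Since $\alpha(mp-b)=-\alpha(p-b)$, one of the points $p$ and $mp$ lies in $b+\epsilon C$. By (F4), $V_b$ fixes that point. As $m$ normalizes $V_b$ and exchanges the two points, $V_b$ fixes both. ∎

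**Proposition 5.** For every $g\in E$ and every small $\Omega$, there is a small $\Omega'$ with $g\,\Gamma(\Omega')\,g^{-1}\subset\Gamma(\Omega)$.

*Proof.* The elements $g$ having this property for all small $\Omega$ are closed under products. By (F1), we may therefore assume that $g=x_{\pm\alpha}(c)$, with $\alpha$ simple and $c\ne0$.

Fix a sign $\epsilon$, and let $b_\epsilon$ be the point given by Lemma 4. By Lemma 3 and the continuity of conjugation in $\mathrm{SL}_2(\mathcal K)$, there is a real number $k$ such that
$$g\,x_{\epsilon\alpha}(d)\,g^{-1}\in\Gamma(\Omega)\qquad\text{whenever }\omega(d)\ge k .$$
Choose $a_\epsilon\in\mathbb A$ with $\epsilon\alpha(a_\epsilon)=-k$. Having done this for both signs, put $\Omega'=\{a_+,b_+,a_-,b_-\}$.

Let $u\in U^\epsilon(\Omega')$, and write $u=v\,x_{\epsilon\alpha}(d)$ with $v\in V_\alpha^\epsilon$. By Lemma 2, both factors fix $\Omega'$.

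- Since $v$ fixes $b_\epsilon$, Lemma 4 gives $gvg^{-1}\in U^\epsilon(\Omega)$.
- Since $x_{\epsilon\alpha}(d)$ fixes $a_\epsilon$, we have $\omega(d)\ge k$, so $g\,x_{\epsilon\alpha}(d)\,g^{-1}\in\Gamma(\Omega)$.

Thus $gug^{-1}\in\Gamma(\Omega)$. These elements $u$ generate $\Gamma(\Omega')$. ∎

## 4. Proof of Theorem 1

Let $T_0=\ker\nu\subset T$. It fixes $\mathbb A$, so $T_0\subset I$. The hypothesis $\omega(\mathcal R^\times)=\omega(\mathcal K^\times)$ gives
$$T=T_{\mathcal R}T_0,\qquad N=N_{\mathcal R}T_0.\tag{3}$$
In particular, every element of $W$ lifts to $N_{\mathcal R}$.

**Step 1: approximation.** *On any small set $\Omega$, every element of $U^\epsilon$ agrees with an element of $U_{\mathcal R}^{\epsilon\epsilon}$, and every element of $G$ agrees with an element of $G_{\mathcal R}$.*

We show by induction on $l$ that $g=x_{\beta_1}(c_1)\cdots x_{\beta_l}(c_l)$ agrees on $\Omega$ with some product $x_{\beta_1}(r_1)\cdots x_{\beta_l}(r_l)$, where all $r_j\in\mathcal R$. The case $l=0$ is trivial.

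Write $g=x_{\beta_1}(c_1)h$, and let $h'$ be the product that the induction hypothesis provides for $h$. Proposition 5, applied to $h^{-1}$, gives a small $\Omega'$ such that $\Gamma(\Omega')$ fixes $h\Omega$. By (2) and the density of $\mathcal R$, there is $r_1\in\mathcal R$ with $x_{\beta_1}(r_1-c_1)\in\Gamma(\Omega')$. For $a\in\Omega$ we get
$$x_{\beta_1}(r_1)\,h'a=x_{\beta_1}(c_1)\,x_{\beta_1}(r_1-c_1)\,ha=ga .$$

This proves the claim for elements of $U^\epsilon$ and of $E$. By (F1) and (3), a general element of $G$ has the form $e\,t\,t_0$ with $e\in E$, $t\in T_{\mathcal R}$ and $t_0\in T_0$. It then suffices to approximate $e$ on $t\Omega$.

**Step 2: double cosets.** *Let $(H,H')$ be either $(U^\epsilon,U^{\epsilon\epsilon}_{\mathcal R})$ or $(I,I_{\mathcal R})$. For every $n\in N_{\mathcal R}$,*
$$G_{\mathcal R}\cap HnI=H'\,n\,I_{\mathcal R}.$$

The inclusion $\supset$ is clear. Let $g=hni\in G_{\mathcal R}$, with $h\in H$ and $i\in I$. Let $B\subset\mathbb A$ be a ball centred at $0$. Every element of $G$ that fixes $B$ lies in $I$.

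By Step 1, some $h'\in H'$ agrees with $h$ on $B\cup nB$. (When $H=I$, Step 1 gives $h'\in G_{\mathcal R}$, and agreement on $B$ forces $h'\in I$.) Then $n^{-1}h'^{-1}hn$ fixes $B$, so
$$(h'n)^{-1}g=(n^{-1}h'^{-1}hn)\,i\in I\cap G_{\mathcal R}.$$
This proves the claim.

The case $H=I$ is the first assertion of part 2. Taking the union over $W^+$ gives the second.

**Step 3: conclusion.** By (3) and the case $H=U^\epsilon$ of Step 2, part 1 follows from $G=U^\epsilon NI$. This is [R16, Proposition 4.7]. For completeness, here is the classical proof by reduction to rank one.

The set $Z=U^\epsilon NI$ is stable under left multiplication by $T$ and $U^\epsilon$. By (F1), it suffices to show that it is stable under each $L_\alpha$ with $\alpha$ simple. By (F2) and Gaussian elimination in $\mathrm{SL}_2$,
$$L_\alpha U^\epsilon=V_\alpha^\epsilon L_\alpha\subset U^\epsilon N\ \cup\ U^\epsilon\,T\,U_{-\epsilon\alpha}.$$
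So we need only check that $xnI\subset Z$ for $1\ne x\in U_{-\epsilon\alpha}$ and $n\in N$.

Write $x=ymy$ as in (1), with $y\in U_{\epsilon\alpha}$. The local chamber $nC_0^+$ lies on one side of the wall of $x$, so it is fixed by $x$ or by $y$. Accordingly, $xnI=nI$ or $xnI=ymnI$. Both sets lie in $Z$. This proves Theorem 1. ∎

**Remarks.**

(a) Step 1 also gives the theorem of [BHR, §3.3] that every bounded subset of an apartment lies in a $G_{\mathcal R}$-translate of $\mathbb A$.

(b) The proof of part 1 uses only two properties of $C_0^+$: it is contained in a small set, and it lies on one side of each wall. So $I$ may be replaced there by the fixator of any narrow filter, as in [BHR, §3.3].

(c) One can also describe $G^+$ as $\{g:g\cdot0\ge0\}$, for the Tits preorder on $\mathcal I$. This known equivalence does not involve $\mathcal R$. It holds because two local chambers with comparable vertices lie in a common apartment [H20, Proposition 5.17].

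## 5. Twin apartments

This section is independent of Theorem 1.

Let $\mathcal K=\Bbbk(\varpi)$ and $\mathcal R=\Bbbk[\varpi,\varpi^{-1}]$, where $\Bbbk$ is any field. Each place $v$ of $\mathcal K/\Bbbk$ has a degree $d_v$, a normalized valuation $\omega_v$, a masure $\mathcal I_v\supset\mathbb A_v=Y\otimes\mathbb R$, and a translation map $\nu_v$. Let $\oplus$ and $\ominus$ be the places of degree one with $\omega_\oplus(\varpi)=\omega_\ominus(\varpi^{-1})=1$.

At every other place, the generators of $G_{\mathcal R}$ fix $0\in\mathbb A_v$, so $G_{\mathcal R}$ does too. A *twin apartment* is a $G_{\mathcal R}$-translate of $\mathbb A_\oplus\sqcup\mathbb A_\ominus$ in $\mathcal I_\oplus\sqcup\mathcal I_\ominus$.

**Theorem 6** ([BHR, §4.2]). If $A$ and $A'$ are twin apartments, some element of $G_{\mathcal R}$ maps $A$ onto $A'$ and fixes $A\cap A'$.

Three ideas below come from [BHR]: using (F7) at all places, the gallery argument of Lemma 8, and using the countability of $W$. The simplification is the proof of Lemma 7 by the product formula. It treats arbitrary points directly, and so avoids their comparison of three factorizations and their passage to the fields $\Bbbk(\varpi^{1/n})$.

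We need four more published facts about a single masure, all of which are also used in [BHR]. Put $Q^\vee_+=\sum_{\alpha\text{ simple}}\mathbb R_{\ge0}\,\alpha^\vee$.

**(F5)** ([H22, Corollary 3.7]) For $g\in G$, the set $\mathbb A\cap g^{-1}\mathbb A$ is convex, and $g$ agrees on it with an element of $N$. At $\oplus$ and $\ominus$, this element can be taken in $N_{\mathcal R}$, by (3).

**(F6)** ([R16, 5.3 and 5.7]) The fixator of a local chamber of $\mathbb A$ is contained in $U^+U^-T_0$.

**(F7)** ([H17, 3.1]) If $u^\pm\in U^\pm$, and both $a$ and $b=u^+u^-a$ lie in $\mathbb A$, then $a-b\in Q^\vee_+$.

To recall the reason, choose $\lambda\in C$ such that $u^+$ fixes $b+\lambda$. The retraction along $U^-$ maps the segment $(u^+)^{-1}[b,b+\lambda]$ to a piecewise linear path from $a$ to $b+\lambda$. Its velocities are Weyl conjugates of $\lambda$, so they lie in $\lambda-Q_+^\vee$.

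**(F8)** ([R11, Proposition 2.9 and §5]; [R16, 5.7]) The positive local chambers with a given vertex $z\in\mathbb A$ are connected by galleries. Suppose that one of them, $D\not\subset\mathbb A$, is adjacent to one contained in $\mathbb A$. Then their common panel lies in a wall through $z$. For either of the two equations $\beta+j=0$ of this wall ($\beta\in\Phi$, $j\in\mathbb Z$), we have $D=x_\beta(c)D'$, with $\omega(c)\ge j$ and $D'\subset\mathbb A$ a local chamber at $z$.

**Lemma 7.** Let $g\in G_{\mathcal R}$ fix a local chamber of $\mathbb A_\ominus$. If $a$ and $ga$ lie in $\mathbb A_\oplus$, then $ga=a$.

*Proof.* By (F6), $g=u^+u^-t$ with $\nu_\ominus(t)=0$. At the place $\oplus$, (F7) gives $a+\nu_\oplus(t)-ga\in Q_+^\vee$. At each place $v\ne\oplus,\ominus$, the element $g$ fixes $0$, so (F7) gives $\nu_v(t)\in Q_+^\vee$. The product formula says that $\sum_v d_v\nu_v(t)=0$. Hence
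$$a-ga=\big(a+\nu_\oplus(t)-ga\big)+\sum_{v\ne\oplus,\ominus}d_v\,\nu_v(t)\ \in\ Q^\vee_+ .$$
The same argument for $g^{-1}$ and the point $ga$ gives $ga-a\in Q_+^\vee$. The simple coroots are linearly independent, so $ga=a$. ∎

**Lemma 8.** Let $z_\oplus\in\mathbb A_\oplus$ and $z_\ominus\in\mathbb A_\ominus$. Every positive local chamber $D$ at $z_\ominus$ can be moved into $\mathbb A_\ominus$ by an element of $G_{\mathcal R}$ that fixes $z_\oplus$ and $z_\ominus$.

*Proof.* By induction along a gallery, we may assume that $D$ is as in (F8). Of the two equations $\beta+j=0$ of the wall, choose one with $\beta(z_\oplus)-j\ge0$, and write $D=x_\beta(c)D'$.

Write $c=c_0+c_1$, with $c_0\in\Bbbk\varpi^{-j}$ and $\omega_\ominus(c_1)>j$. The element $x_\beta(c_1)$ fixes a neighbourhood of $z_\ominus$ in $\mathbb A_\ominus$, so it fixes $D'$. Thus $x_\beta(-c_0)\in G_{\mathcal R}$ maps $D$ to $D'$. It fixes $z_\ominus$ and $z_\oplus$ by (F3), since $\omega_\ominus(c_0)\ge j$ and $\omega_\oplus(c_0)\ge-j$. ∎

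*Proof of Theorem 6.* We may assume that $A=\mathbb A_\oplus\sqcup\mathbb A_\ominus$ and $A'=gA$, with $g\in G_{\mathcal R}$. For $v\in\{\oplus,\ominus\}$, put $P_v=\mathbb A_v\cap g^{-1}\mathbb A_v$. It suffices to find $n\in N_{\mathcal R}$ that agrees with $g$ on both sets $P_v$, since $gn^{-1}$ is then the required element.

By (F5), $g$ agrees on $P_v$ with some $n_v\in N_{\mathcal R}$. So we may assume that both sets are nonempty. A nonempty convex set is not covered by countably many affine subspaces unless one of them contains it. As $W$ is countable, we can choose $a_v\in P_v$ such that every element of $W$ fixing $a_v$ fixes $P_v$.

Let $D\subset\mathbb A_\ominus$ be a positive local chamber at $a_\ominus$. Lemma 8 gives $h\in G_{\mathcal R}$ that fixes $ga_\oplus$ and $ga_\ominus$ and satisfies $hgD\subset\mathbb A_\ominus$. By (F5), some $n\in N_{\mathcal R}$ agrees with $hg$ on $D$ and at $a_\ominus$. In particular, $na_\ominus=ga_\ominus$.

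The element $n^{-1}hg$ fixes $D$ and maps $a_\oplus$ to $n^{-1}ga_\oplus\in\mathbb A_\oplus$. By Lemma 7, $na_\oplus=ga_\oplus$. So for both $v$, the element $n^{-1}n_v$ fixes $a_v$, and therefore fixes $P_v$. Thus $n$ agrees with $g$ on both sets $P_v$. ∎

The same proof applies to the group $G_{pol}\supset G_{\mathcal R}$ of [BHR], which consists of all elements fixing $0\in\mathbb A_v$ for every $v\ne\oplus,\ominus$.

## References

- **[BHR]** N. Bardy-Panse, A. Hébert, G. Rousseau, *Twin masures associated with Kac–Moody groups over Laurent polynomials*, Ann. Represent. Theory 2 (2025), 281–353; arXiv:2210.07603.
- **[BT]** F. Bruhat, J. Tits, *Groupes réductifs sur un corps local, I*, Publ. Math. IHÉS 41 (1972), 5–251.
- **[GR]** S. Gaussent, G. Rousseau, *Kac–Moody groups, hovels and Littelmann paths*, Ann. Inst. Fourier 58 (2008), 2605–2657.
- **[H17]** A. Hébert, *Gindikin–Karpelevich finiteness for Kac–Moody groups over local fields*, Int. Math. Res. Not. (2017); arXiv:1512.07556.
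- **[H20]** A. Hébert, *A new axiomatics for masures*, Canad. J. Math. 72 (2020); arXiv:1710.09272.
- **[H22]** A. Hébert, *A new axiomatics for masures II*, Adv. Geom. 22 (2022); arXiv:2101.05485.
- **[H25]** A. Hébert, *Topologies on split Kac–Moody groups over valued fields*, Ann. Math. Blaise Pascal 32 (2025), 77–121; arXiv:2303.17205.
- **[H26]** A. Hébert, *Masures associated with split Kac–Moody groups over valued fields*, arXiv:2604.15943.
- **[Ré]** B. Rémy, *Groupes de Kac–Moody déployés et presque déployés*, Astérisque 277 (2002).
- **[R11]** G. Rousseau, *Masures affines*, Pure Appl. Math. Q. 7 (2011), 859–921.
- **[R16]** G. Rousseau, *Groupes de Kac–Moody déployés sur un corps local, II. Masures ordonnées*, Bull. Soc. Math. France 144 (2016), 613–692.
- **[T]** J. Tits, *Uniqueness and presentation of Kac–Moody groups over fields*, J. Algebra 105 (1987), 542–573.
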